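\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\hf}{\widehat f}
\newcommand{\D}{\mathcal D_T}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}

\title[Gaussian fluctuations of the modular spectrum]{Gaussian fluctuations of the modular spectrum in logarithmically short windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

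\begin{document}

\begin{abstract}
We study the number of Laplace eigenvalues of the modular surface whose spectral parameter lies in a smooth window of length $1/L$ about a random point of $[T,2T]$. The Poisson model predicts Gaussian fluctuations, with variance comparable to the mean, for $\pi L$ beyond $\log T$. Rudnick proved a central limit theorem for $L=o(\log T)$, where the variance is only $T^{o(1)}$. We prove, unconditionally, a central limit theorem on the far side of the threshold. It holds when $\pi L-\log T$ tends to infinity and is $o(\log T)$, for test functions whose Fourier transform vanishes to finite order at the edge of its support. For general test functions and $\pi L=(1+\delta)\log T$, we show that the distribution is within a power of $\delta$ of the Gaussian. The same is true of the smoothed remainder in Weyl's law, and we deduce that the remainder itself has mean absolute value $\gg\sqrt{T/\log T}$. The main step is a central limit theorem for Kloosterman sums twisted by a random multiplicative function. We obtain it from the independence of the factors in products of Kloosterman sums, without any information on signs as the modulus varies.
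\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

In the early 1990s, Bogomolny, Georgeot, Giannoni and Schmit \cite{BGGS} and Bolte, Steil and Steiner \cite{BSS} found numerically that the eigenvalues of arithmetic hyperbolic surfaces do not follow random matrix theory. In short windows they behave like the points of a Poisson process. This is now a standard conjecture; see \cite{Sa2} for a survey. It predicts in particular that the number of eigenvalues in a short window containing many of them is approximately Gaussian. Aurich, Bolte and Steiner \cite{ABS} conjectured a Gaussian law for the remainder in Weyl's law as well.

We study these questions for $SL_2(\Z)\backslash\mathbb H$. Let $\frac14+t_j^2$, with $t_j>0$, be the eigenvalues of the Maass cusp forms, counted with multiplicity. Define the remainder $S(t)$ for $t>0$ by
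\begin{equation}\label{eq:weyl}
\#\{j:t_j\le t\}=\frac{t^2}{12}-\frac{2t\log t}{\pi}+\frac{2+\log(\pi/2)}{\pi}\,t+S(t),
\end{equation}
and extend it to an odd function. By a \emph{test function} we mean a real even function $f$ whose Fourier transform is of class $C^4$ and satisfies $\max\operatorname{supp}\hf=1$. The quantities of interest are
\begin{align}
E_f(t,L)&:=\Big(\frac{t}{6L}\Big)^{-1/2}\Big(\sum_j f\big(L(t_j-t)\big)-\hf(0)\frac{t}{6L}\Big),\\
S_f(t,L)&:=L\int_{-\infty}^\infty S(v)f\big(L(v-t)\big)\,dv .
\end{align}
Write $\av{F}:=T^{-1}\int_T^{2T}F(t)\,dt$, and let $\Phi$ be the standard normal distribution function. We measure the distance of a real function $F$ from a Gaussian by
\begin{equation}
\D(F):=\sup_{s\in\R}\Big|\frac1T\operatorname{meas}\big\{t\in[T,2T]:F(t)\le s\av{F^2}^{1/2}\big\}-\Phi(s)\Big| .
\end{equation}

There is a threshold at $\pi L=\log T$. Below it, the Selberg trace formula gives a Dirichlet polynomial of length less than $T$, and the variance can be studied through the multiplicities of the length spectrum. This is the setting of Luo and Sarnak \cite{LuS} and Peter \cite{Pe}. Rudnick \cite{Ru} proved by the method of moments that smooth counts are asymptotically Gaussian when $L\to\infty$ and $L=o(\log T)$. In that range the variance is $T^{o(1)}$, far below the Poisson variance, which has order $T/L$.

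Poisson behavior is expected to begin above the threshold \cite{BLS,Sa1}. Sarnak \cite{Sa1} and Li and Sarnak \cite{LiS} entered this range with the Kuznetsov formula, and expressed the variance through the second moment of Kloosterman sums over the modulus. Following Fouvry and Michel \cite{FM}, the order of that moment was recently determined by Jiang and Lau \cite{JL} and by Xi \cite{Xi}. Jiang and Lau deduce that the variance has order $T/L$ when $\pi L=(1+\delta)\log T$ with $0<\delta<1/121$. These results concern the second moment only. As far as we know, no central limit theorem has been proved for the modular surface with $L$ of order $\log T$, on either side of the threshold.

Our first result is such a theorem. Rudnick's range corresponds to closed geodesics of trace at most $T^{o(1)}$, and ours to traces as large as $T^{1+o(1)}$.

\begin{thm}\label{thm:clt}
Let $f$ be a test function such that $\hf$ is smooth on some interval $[1-\epsilon,1]$ and has a zero of finite order at $1$. Let $L=L(T)$ satisfy
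\begin{equation}\label{eq:range}
\pi L-\log T\to\infty,\qquad \pi L=(1+o(1))\log T .
\end{equation}
Then $\D(E_f(\cdot,L))\to0$ as $T\to\infty$. Moreover, for large $T$,
\begin{equation}\label{eq:var}
\av{E_f(\cdot,L)^2}\asymp\int_{(\log T)/\pi L}^1\hf(v)^2\,dv .
\end{equation}
\end{thm}

An example is $f(v)=(\sin(\pi v/3)/(\pi v/3))^6$. When $\pi L/\log T$ is a constant larger than $1$, so that the variance has the full Poisson order, we can allow any test function.

\begin{thm}\label{thm:delta}
There are absolute constants $C,\kappa>0$ with the following property. Fix a test function $f$ and $0<\delta\le10^{-3}$, and let $\pi L=(1+\delta)\log T$. Then
\begin{equation}
\limsup_{T\to\infty}\D\big(E_f(t,L)\big)\le C\delta^\kappa,\qquad
\limsup_{T\to\infty}\D\big(t^{-1/2}S_f(t,L)\big)\le C\delta^\kappa .
\end{equation}
Moreover \eqref{eq:var} holds, and $\av{t^{-1}S_f(t,L)^2}\asymp_{f,\delta}1/\log T$.
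\end{thm}

\begin{rem}
It follows that for every test function both statistics are asymptotically Gaussian if $\delta\to0$ slowly enough. We do not prove an exact Gaussian limit for fixed $\delta$. We also make no claim about the values of $L$ between Rudnick's range and \eqref{eq:range}, and we determine only the order of the variance.
\end{rem}

Selberg showed that $\av{S^2}\gg T/(\log T)^2$. This was improved in \cite{LiS}, and then in \cite{JL} to $\av{S^2}\gg T/\log T$, which Li and Sarnak had suggested may be the true order. Theorem~\ref{thm:delta} gives the corresponding bound for the first moment.

\begin{corr}\label{cor:weyl}
For large $T$ we have $\av{|S|}\gg\sqrt{T/\log T}$.
\end{corr}

Above the threshold, the fluctuations are described by a Dirichlet polynomial whose coefficients are Kloosterman sums. The simplest case of what we prove about such polynomials is the following.

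\begin{thm}\label{thm:random}
Let $X$ be a Steinhaus random multiplicative function. As $x\to\infty$,
\[
\Big(\sum_{c\le x}\frac{S(1,1;c)^2}{c^2}\Big)^{-1/2}\sum_{c\le x}\frac{S(1,1;c)}{c}X(c)
\]
converges in distribution to a standard complex Gaussian.
\end{thm}

We do not know how to compute even the fourth moment of this sum. It involves sums of $S(1,1;m_1p)S(1,1;m_2p)$ over primes $p$ much larger than $m_1$ and $m_2$, in which no cancellation is known. We use instead that the normalized sums have mean square of order $1$ but small mean absolute value \cite{FM}, so that their mass sits on a sparse set of moduli. By the independence of the factors in a product of Kloosterman sums, this set does not correlate with multiplicatively structured functions. This makes the conditional variance of a martingale concentrate, whatever the signs of the sums may be. The principle is similar to the fact that a bounded matrix with zero diagonal and small entries has small norm on a sparse random set of coordinates \cite{BT}.

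Section~\ref{sec:prelim} collects the facts we need about Kloosterman sums and the trace formula. In Section~\ref{sec:poisson} we pass from closed geodesics to a short sum of Kloosterman sums. Section~\ref{sec:corr} contains the concentration estimate, and Section~\ref{sec:model} deduces the central limit theorem in the random model. In Section~\ref{sec:transfer} we show how to return from the model to the variable $t$ without using high moments. Section~\ref{sec:proofs} completes the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We put $e(z)=e^{2\pi iz}$ and $\hf(y)=\int f(v)e(-vy)\,dv$. The letters $\ell$ and $p$ denote primes, $v_\ell$ is the $\ell$-adic valuation, and $\tau$ is the divisor function. Fractions are in lowest terms. Since $\Phi$ is Lipschitz,
\begin{equation}\label{eq:stable}
\av{|F-F'|^2}=o\big(\av{F^2}\big)\quad\Longrightarrow\quad \D(F)=\D(F')+o(1).
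\end{equation}
If $\omega_n$ are distinct real numbers and $\delta_n=\min_{m\ne n}|\omega_m-\omega_n|$, then by \cite{MV}
\begin{equation}\label{eq:mv}
\Big\langle\Big|\sum_n a_ne^{i\omega_nt}\Big|^2\Big\rangle\ll\sum_n|a_n|^2\Big(1+\frac1{T\delta_n}\Big).
\end{equation}

\begin{defn}[Steinhaus function]
Let $X(\ell)$ be independent random variables, uniform on the unit circle. For a positive rational $r$ set $X(r)=\prod_\ell X(\ell)^{v_\ell(r)}$. The functions $X(r)$ are orthonormal.
\end{defn}

\begin{defn}[Height]
For $r=m/n>0$ set $\hgt(r)=mn$ and $\varpi(r)=\hgt(r)^{-1/2}$. Given $x$, let $\Lambda=\log x$, and let $\mathcal Q$ be the group of positive rationals generated by the primes up to $x$.
\end{defn}

We have $\sum_{j\in\Z}\ell^{-(|j|+|v-j|)/2}=\ell^{-|v|/2}(|v|+1+2/(\ell-1))$. Taking Euler products, we find for $r\in\mathcal Q$ and fixed $k$ that
\begin{equation}\label{eq:height}
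(\varpi*\varpi)(r):=\sum_{s\in\mathcal Q}\varpi(s)\varpi(r/s)\ll\Lambda^2\tau(\hgt r)\varpi(r),\qquad
\sum_{r\in\mathcal Q}\tau(\hgt r)^k\varpi(r)^2\ll\Lambda^{O_k(1)} .
\end{equation}

\subsection{Kloosterman sums}
Let $S(m,n;c)=\sum_{y\bar y\equiv1\,(c)}e((my+n\bar y)/c)$. For $(u,c)=1$ put
\[
K(u,c):=c^{-1/2}S(u,u;c).
\]
This is real. The Weil bound and the Chinese remainder theorem give
\begin{equation}\label{eq:twisted}
|K(u,c)|\le\tau(c),\qquad K(u,c)=\prod_{\ell^\nu\|c}K\big(u\overline{c/\ell^\nu},\ell^\nu\big).
\end{equation}
Let $d\mu_{ST}=\frac1{2\pi}\sqrt{4-s^2}\,ds$ on $[-2,2]$. We will use
\begin{equation}\label{eq:ST}
\int s^2\,d\mu_{ST}=1,\qquad \Big(\int|s|\,d\mu_{ST}\Big)^2=\frac{64}{9\pi^2}<\frac34,\qquad \int\frac{2s^2}{1+s^2}\,d\mu_{ST}=3-\sqrt5<\frac45 .
\end{equation}

\begin{lemma}[\cite{Ka}, \cite{FKM}]\label{lem:katz}
Let $h_1,\dots,h_k\in\mathbb F_\ell^\times$ have distinct squares, and let $F$ be a polynomial in $k$ variables. Then
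\[
\frac1{\ell-1}\sum_{v\in\mathbb F_\ell^\times}F\big(K(h_1v,\ell),\dots,K(h_kv,\ell)\big)=\int F\,d\mu_{ST}^{\otimes k}+O_F(\ell^{-1/2}).
\]
For continuous $F$ the same holds with an error $o(1)$ as $\ell\to\infty$, uniformly in the $h_i$.
\end{lemma}

\begin{proof}
We have $K(v,\ell)=\ell^{-1/2}S(v^2,1;\ell)$, so we may sum over $a=v^2$ with the weight $1+(\frac a\ell)$. The direct sum of the Kloosterman sheaves $[\times h_i^2]^*\mathcal K\ell_2$ has geometric monodromy group $SL_2^k$ \cite[Example 2.3(1) and Lemma 2.4]{FKM}. A tensor product of symmetric powers of these sheaves, not all trivial, is therefore geometrically irreducible of rank larger than one, and so is its quadratic twist. Deligne's theorem \cite[Proposition 1.1]{FKM} gives the first claim. The second follows by polynomial approximation.
\end{proof}

The next bound follows from the method of Shiu \cite{Sh}. Closely related estimates appear in \cite{JL,Xi}.

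\begin{lemma}\label{lem:shiu}
Let $B\ge1$. For each prime power let $G_{\ell^\nu}:(\Z/\ell^\nu\Z)^\times\to[0,(\nu+1)^B]$ have mean $g(\ell^\nu)$, and set $G(c)=\prod_{\ell^\nu\|c}G_{\ell^\nu}(c/\ell^\nu)$. Then for $z\ge2$,
\[
\sum_{c\le z}G(c)\ll_B z\exp\Big(\sum_{\ell\le z}\frac{g(\ell)-1}{\ell}\Big).
\]
\end{lemma}

\begin{proof}
The right side is $\gg z/\log z$, and $G\le\tau^B$. We may therefore take $z$ large and discard those $c$ which are at most $z^{1/2}$ or have a square factor larger than $z^{1/20}$. List the prime powers $\ell^\nu\|c$ by increasing $\ell$, let $m$ be the longest initial product not exceeding $z^{1/4}$, and write $c=mn$. Define the integer $s\ge1$ by $z^{1/(s+1)}<p\le z^{1/s}$, where $p$ is the least prime factor of $n$.

The factors of $G(c)$ at primes dividing $n$ have product at most $2^{Bs}$. The product of the other factors is a function of $n$ modulo $m$, whose mean is $g(m):=\prod_{\ell^\nu\|m}g(\ell^\nu)$. By the upper bound sieve, each reduced class modulo $m$ contains $\ll sz/(m\varphi(m)\log z)$ possible values of $n$. A given $s$ thus contributes
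\[
\ll s2^{Bs}\frac z{\log z}\sum_m\frac{g(m)}m .
\]
This is acceptable for $s\le16$. If $s>16$, the power of $p$ in $c$ is at most $pz^{1/20}\le z^{1/8}$, so $m>z^{1/8}$. As $m$ is $z^{1/s}$-smooth with no square factor above $z^{1/20}$, we have $z^{1/s}\gg\log z$. Hence $\sigma=16Bs/\log z$ is $o(1)$. Inserting the factor $(m/z^{1/8})^\sigma\ge1$ shows that the sum over $m$ is $\ll_Be^{-2Bs}\exp(\sum_{\ell\le z}g(\ell)/\ell)$. The sum over $s$ converges.
\end{proof}

In applications to $K(u,c)$ we take $G_{\ell^\nu}=0$ for $\ell\mid u$. For example, Lemmas~\ref{lem:katz} and~\ref{lem:shiu} give, uniformly in $u$,
\begin{equation}\label{eq:upper}
\sum_{c\le z,\ (c,u)=1}K(u,c)^2\ll z .
\end{equation}
We quote the matching lower bound.

\begin{lemma}[\cite{JL}, Theorem 3.8; see also \cite{Xi}, Theorem 1.2]\label{lem:lower}
For large $z$ we have $\sum_{z/2<c\le z}K(1,c)^2\gg z$.
\end{lemma}

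\subsection{Selberg trace formula}
For $n\ge3$ let $\varepsilon_n=(n+\sqrt{n^2-4})/2$, and let $\rho_q(n)$ be the number of solutions of $y^2-ny+1\equiv0\pmod q$. Write $n^2-4=Dl^2$ with $D$ a fundamental discriminant. By \cite[Proposition 3]{Za},
\begin{equation}\label{eq:zagier}
\sum_{q\ge1}\frac{\beta_q(n)}{q^s}:=\frac{\zeta(2s)}{\zeta(s)}\sum_{q\ge1}\frac{\rho_q(n)}{q^s}
=L(s,\chi_D)\sum_{l_1l_2\mid l}\frac{\mu(l_1)\chi_D(l_1)l_2}{(l_1l_2^2)^s}.
\end{equation}
Let $\beta(n)$ be the value at $s=1$, so that $\beta(n)\ll n^\epsilon$. The primitive lengths of the hyperbolic classes of trace $n$ add up to $2\beta(n)\sqrt{n^2-4}$; see \cite[Section 2]{SY}.

Let $h$ be even, holomorphic and $O((1+|r|)^{-3})$ for $|\im r|\le1$, and put $g(v)=\frac1{2\pi}\int h(r)e^{-irv}dr$. The trace formula \cite[Chapter 11]{He} reads
\begin{align}\label{eq:selberg}
h(\tfrac i2)+\sum_jh(t_j)&=\frac1{12}\int_\R rh(r)\tanh(\pi r)\,dr+2\sum_{n\ge3}\beta(n)g(2\log\varepsilon_n)+g(0)\log\frac\pi2\nonumber\\
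&\quad-\frac1{2\pi}\int_\R h(r)\Big(\frac{\Gamma'}\Gamma(1+ir)+\frac{\Gamma'}\Gamma(\tfrac12+ir)\Big)dr\nonumber\\
&\quad+2\sum_{p}\sum_{k\ge1}\frac{\log p}{p^k}g(2k\log p)+O\big(\sup_\R|h|\big),
\end{align}
where the elliptic terms are included in the error.

\begin{lemma}\label{lem:trace}
Let $f$ be a test function, $t\in[T,2T]$ and $\log T\le\pi L\le1.001\log T$. Then
\begin{align}
\Big(\frac t{6L}\Big)^{1/2}E_f(t,L)&=\frac2{\pi L}\re\sum_{n\ge3}\beta(n)\hf\Big(\frac{\log\varepsilon_n}{\pi L}\Big)\varepsilon_n^{-2it}+O(1),\label{eq:E}\\
S_f(t,L)&=\frac1\pi\re\sum_{n\ge3}\frac{i\beta(n)}{\log\varepsilon_n}\hf\Big(\frac{\log\varepsilon_n}{\pi L}\Big)\varepsilon_n^{-2it}+O(T^{1/3}).\label{eq:S}
\end{align}
\end{lemma}

\begin{proof}
We have $f(z)\ll e^{2\pi|\im z|}(1+|z|)^{-4}$. First take $h(r)=f(L(r-t))+f(L(r+t))$, so that $g(v)=(\pi L)^{-1}\hf(v/2\pi L)\cos tv$. The first integral in \eqref{eq:selberg} is $\hf(0)t/6L+O(1)$. The terms $h(i/2)$ and $\sum_jf(L(t_j+t))$ are $O(1)$, as are all the terms following the sum over $n$. This gives \eqref{eq:E}.

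Next take $h(r)=L\int_{-t}^tf(L(r-v))\,dv$, so that $g(v)=(\pi v)^{-1}\hf(v/2\pi L)\sin tv$. Let $N_0(t)$ be the main term in \eqref{eq:weyl}. Then $\sum_jh(t_j)$ is the convolution of $Lf(L\,\cdot)$ with the odd extension of the counting function. As $f$ is even, this equals $\hf(0)N_0(t)+S_f(t,L)+O(1)$. By Stirling's formula, the two integrals and the term $g(0)\log(\pi/2)$ add up to $\hf(0)N_0(t)+O(\log T)$. The sum over primes is $O(\log T)$. Finally $h(i/2)=\int g(v)\cosh(v/2)\,dv\ll1+e^{\pi L}/T$ by partial integration.
\end{proof}

\section{Applying Poisson summation}\label{sec:poisson}

In this section we shorten the sums in Lemma~\ref{lem:trace}. To treat them together we use a general weight. Let $T\to\infty$, let $\lambda=\lambda(T)$, and let $w=w_T$ be a complex $C^2$ function vanishing on $[1,\infty)$. We assume that, for a fixed $A$,
\begin{equation}\label{eq:w}
\begin{gathered}
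\lambda\to\infty,\qquad\lambda\le10^{-3}\log T,\qquad I:=\int_0^1|w(s)|^2ds\ge\frac1A,\\
|w^{(j)}(s)|\le A(1+|s|)^A\quad(j=0,1,2).
\end{gathered}
\end{equation}
Implied constants in this section may depend on $A$. Set
\[
H(t):=\sum_{n\ge3}\beta(n)\,w\Big(\frac{\log(\varepsilon_n/T)}\lambda\Big)\varepsilon_n^{-2it},\qquad
\vartheta(t):=2t-2t\log\frac t\pi+\frac\pi4 .
\]

\begin{prop}\label{prop:dual}
There are numbers $\theta(c)\in[\frac13,3]$ with the following property. For $u\le\lambda$ put
\begin{equation}\label{eq:a}
a(c/u)=\theta(c)\frac{K(u,c)}{u\sqrt c}\,w\Big(\frac{\log(c/\pi u)}\lambda\Big),
\end{equation}
and put $a(c/u)=0$ for $u>\lambda$. Then
\[
\Big\langle\Big|\sqrt{\pi/t}\,H(t)-e^{i\vartheta(t)}\sum_{\xi\in\Q_{>0}}a(\xi)\xi^{-2it}\Big|^2\Big\rangle=o(\lambda).
\]
\end{prop}

Related expansions underlie the variance computations in \cite{BLS,Sa1,LiS}. We begin with an approximation to $\beta(n)$ in the spirit of \cite{Pe} and \cite[Section 2]{SY}. Put
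\[
N=2Te^\lambda,\qquad Q=T^{1/20},\qquad \beta^*(n)=\sum_{q\le Q}\frac{\beta_q(n)}q .
\]

\begin{lemma}\label{lem:beta}
We have $\sum_{3\le n\le N}|\beta(n)-\beta^*(n)|^2\ll N^{1-1/200}$. Moreover
\begin{equation}\label{eq:fourier}
\beta^*(n)=\sum_{c\le Q}\theta(c)\sum_{\substack{u\,(c)\\(u,c)=1}}\frac{S(u,u;c)}{c^2}\,e\Big(\frac{un}c\Big),\qquad \frac13\le\theta(c)\le3 .
\end{equation}
\end{lemma}

\begin{proof}
Let $R_D(y)=\sum_{m>y}\chi_D(m)/m$, which is $O(\log N)$. By \eqref{eq:zagier},
\[
|\beta(n)-\beta^*(n)|\le\sum_{l_1l_2\le Q^{1/4}}\frac{|R_D(Q/l_1l_2^2)|}{l_1l_2}+O(N^\epsilon Q^{-1/4}).
\]
The P\'olya--Vinogradov inequality gives $R_D(N^2)\ll N^{-1}\log N$. By Minkowski's inequality it remains to consider the sums $B_D=\sum_{M<m\le M'}\chi_D(m)/m$ with $Q^{1/2}\le M\le N^2$ and $M'\le2M$. Let $k=\lceil4\log N/\log M\rceil$, so that $k\le162$. The large sieve \cite[Theorem 7.13]{IK} gives
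\[
\sum_{D\le N^2}|B_D|^{2k}\ll(N^4+M^k)M^{-k}N^\epsilon\ll N^\epsilon .
\]
Each $D$ comes from $O(\log N)$ values of $n\le N$, because $\varepsilon_n$ is a unit of $\Q(\sqrt D)$. H\"older's inequality now gives $\sum_{n\le N}|B_{D}|^2\ll N^{1-1/162+\epsilon}$, and the first claim follows.

Next, $\rho_q(n)=q^{-1}\sum_{h\,(q)}S(h,h;q)e(hn/q)$. Its coefficient at the frequency $u/c$ is zero unless $c\mid q$, and for $q=cm$ it equals
\[
\frac{\varphi(q)}{q\varphi(c)}S(u,u;c)=\frac{S(u,u;c)}c\sum_{v\mid m,\ (v,c)=1}\frac{\mu(v)}v .
\]
Multiplying the Dirichlet series by $\zeta(2s)/\zeta(s)$ gives \eqref{eq:fourier} with
\[
\theta(c)=\sum_{d^2v\le Q/c,\ (v,c)=1}\frac{\mu(v)}{d^2v^2}\in[2-\zeta(2),\,\zeta(2)^2].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dual}]
We may alter $H$ by any function of mean square $O(T^{1-\eta})$ with $\eta>0$ fixed. Let $\psi$ be smooth, zero on $(-\infty,1]$ and one on $[2,\infty)$, and put
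\[
F(v)=\psi(v/T^{9/10})\,w\big(\log(v/T)/\lambda\big).
\]
By \eqref{eq:mv}, inserting $\psi(n/T^{9/10})$ in $H$ costs $O(T^{9/10+\epsilon})$ in mean square. Since $\log\varepsilon_n=\log n+O(n^{-2})$, replacing $\varepsilon_n$ by $n$ then costs $O(T^{1/10+\epsilon})$ pointwise. By \eqref{eq:mv} and Lemma~\ref{lem:beta}, replacing $\beta$ by $\beta^*$ costs $O(T^{\epsilon-1}N^{2-1/200})=O(T^{1-1/500})$ in mean square. By Poisson summation, the resulting sum is
\[
\sum_n\beta^*(n)F(n)n^{-2it}=\sum_{c\le Q}\ \sum_{u\in\Z,\ (u,c)=1}\theta(c)\frac{S(u,u;c)}{c^2}\int F(v)e\Big(\frac{uv}c\Big)v^{-2it}\,dv .
\]
The coefficients with $u/c$ in an interval of length one have absolute sum $O(Q)$.

Apply a smooth dyadic partition to $F$, and consider a piece with $v\asymp M$. Unless $u/c$ is positive and of order $T/M$, two partial integrations bound the integral by $T^\epsilon M(T+M|u|/c)^{-2}$. These terms contribute $O(1)$. For the other terms we use stationary phase \cite[Theorem 7.7.5]{Ho}. The stationary point is $v_0=tc/\pi u$, and the second derivative of the phase there is $2t/v_0^2$. The error is $O(T^\epsilon M/T)$ for each integral, and $O(T^{1/10})$ in total. After summing over the pieces and multiplying by $\sqrt{\pi/t}$, the main terms give
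\begin{equation}\label{eq:dualsum}
e^{i\vartheta(t)}\sum_{\xi=c/u>0,\ c\le Q}\theta(c)\frac{K(u,c)}{u\sqrt c}F\Big(\frac{t\xi}\pi\Big)\xi^{-2it}.
\end{equation}

Here $u\le QT^{1/10}$, so the numbers $\log\xi$ are $\gg T^{-1/5}$ apart. By \eqref{eq:mv}, a sum over these $\xi$ with coefficients independent of $t$ has mean square bounded by the sum of the squares of the coefficients. For given $u$ we have $c\le\pi ue^\lambda$, and the values of $w$ and $w'$ which occur are $\ll(\log3u)^A$. Also $\sum_cK(u,c)^2/c\ll\lambda\log3u$ by \eqref{eq:upper}.

Write $F(t\xi/\pi)-F(T\xi/\pi)=\int_T^t(s\xi/\pi)F'(s\xi/\pi)\,ds/s$ and apply Minkowski's inequality. This shows that replacing $F(t\xi/\pi)$ by $F(T\xi/\pi)$ in \eqref{eq:dualsum} costs $O(1/\lambda)$ in mean square. Indeed, differentiating $w$ gains a factor $1/\lambda$, and $\psi'$ is nonzero only when $u\gg T^{1/10}$. The terms with $u>\lambda$ then contribute $O(\lambda^{1/2})$. In the remaining terms $\psi=1$ and the condition $c\le Q$ is automatic.
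\end{proof}

\section{Correlations of Kloosterman sums}\label{sec:corr}

In this section $x$ is large, $\Lambda=\log x$, and all implied constants are absolute. A \emph{Kloosterman sequence of length $x$} is a function $a:\Q_{>0}\to\mathbb C$, supported on fractions $c/u$ with $c\le x$ and $u\le\Lambda$, such that
\begin{equation}\label{eq:seq}
|a(c/u)|\le\frac{|K(u,c)|}{u\sqrt c}.
\end{equation}
Nothing is assumed about the arguments of these numbers. By \eqref{eq:upper},
\[
V:=\sum_\xi|a(\xi)|^2\ll\Lambda .
\]
Put $y_j=\exp(\Lambda^{j/100})$ for $j=1,2,3$. We call $c/u$ \emph{regular} if $\tau(c)\le\Lambda^2$, if $c$ has a prime factor larger than $y_3$, and if $\ell^2\nmid c$ for all $\ell>y_1$.

\begin{lemma}\label{lem:regular}
The fractions which are not regular contribute $O(\Lambda^{1/2})$ to $V$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:shiu} gives $\sum_{c\le x}\tau(c)K(u,c)^2/c\ll\Lambda^2$, so the terms with $\tau(c)>\Lambda^2$ contribute $O(1)$. The same lemma, with $G_{\ell^\nu}=0$ for $\ell>y_3$, shows that the $y_3$-smooth $c$ contribute $O(\log y_3\log\Lambda)$. The other irregular terms contribute $\ll\Lambda^5\sum_{\ell>y_1}\ell^{-2}\ll1$.
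\end{proof}

For the rest of the section $a$ is supported on regular fractions. As in \cite{Ha,SX}, we sort the terms by their largest prime. For $y_3<p\le x$, let $a_p(k)=a(pk)$ if $p$ is the largest prime factor of the numerator of $pk$, and let $a_p(k)=0$ otherwise. Then
\begin{equation}\label{eq:Z}
Z:=\sum_\xi a(\xi)X(\xi)=\sum_pX(p)A_p,\qquad A_p:=\sum_{k\in\mathcal Q}a_p(k)X(k),
\end{equation}
and $A_p$ depends only on the $X(\ell)$ with $\ell<p$. Our aim is to show that
\[
W:=\sum_p|A_p|^2
\]
is close to its mean $V$.

\begin{prop}\label{prop:conc}
We have $\E|W-V|\ll\Lambda^{1-1/2000}$.
\end{prop}

Let $\mathcal K$ be the set of $k$ such that $a_p(k)\ne0$ for some $p$. In an element of $\mathcal K$, every prime larger than $y_1$ has exponent $0$ or $1$, and at most $3\log\Lambda$ of these primes occur. We also have
\begin{equation}\label{eq:ap}
|a_p(k)|\le\Lambda^2p^{-1/2}\varpi(k).
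\end{equation}
Expanding the squares gives
\[
W=\sum_{r\in\mathcal Q}\gamma(r)X(r),\qquad\gamma(r)=\sum_{p,k}a_p(k)\overline{a_p(k/r)},\qquad\gamma(1)=V .
\]
Let $W^\flat$ be the part of this sum in which $r\ne1$ involves only primes up to $y_3$. Let $\mathcal R_j$ be the set of $r\in\mathcal Q$ which involve some prime larger than $y_3$ and satisfy $\sum_{\ell>y_3}v_\ell(r)=j$, and let $W_j$ be the part with $r\in\mathcal R_j$. Then
\begin{equation}\label{eq:split}
W-V=W^\flat+\sum_{|j|\le3\log\Lambda}W_j,\qquad W_{-j}=\overline{W_j}.
\end{equation}
We bound $W^\flat$ in Section~\ref{sec:small}. In Section~\ref{sec:weight} we construct a weight which locates the large values of $a$, and in Section~\ref{sec:large} we use it to bound $W_j$.

\subsection{Ratios composed of small primes}\label{sec:small}

\begin{lemma}\label{lem:small}
We have $\|W^\flat\|_2\ll\Lambda^{99/100}$.
\end{lemma}

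\begin{proof}
For the ratios $r$ in question, $|\gamma(r)|\le\sum_\xi|a(\xi)a(\xi/r)|$. Write $\xi=nm/u$ and $\xi/r=nm'/u'$, where $m,m'\le x$ are $y_3$-smooth and $n$ is a squarefree product of larger primes. By \eqref{eq:twisted},
\[
|a(\xi)a(\xi/r)|\le\alpha(m/u)\,\alpha(m'/u')\frac{|K(u\overline m,n)K(u'\overline{m'},n)|}n,\qquad\alpha(m/u):=\frac{\tau(m)}{u\sqrt m}.
\]
Apply Lemma~\ref{lem:shiu} to the sum over $n$. By Lemma~\ref{lem:katz} and \eqref{eq:ST}, the local mean at $\ell>y_3$ is at most $3/4$ unless $\ell$ divides the nonzero integer $(um')^2-(u'm)^2$. There are $O(\Lambda)$ such primes, and the sum of their reciprocals is $o(1)$. Hence the sum over $n\le x$ is $O(\Lambda^{3/4})$. Letting $s$ and $s'$ run over the positive rationals composed of primes up to $y_3$, we obtain
\[
\|W^\flat\|_2^2\ll\Lambda^{3/2}\sum_r\Big(\sum_{s/s'=r}\alpha(s)\alpha(s')\Big)^2=\Lambda^{3/2}\,\E\Big|\sum_s\alpha(s)X(s)\Big|^4 .
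\]
The expectation is $\prod_{\ell\le y_3}(1+16/\ell+O(\ell^{-3/2}))\ll\Lambda^{48/100}$.
\end{proof}

\subsection{A sparse weight}\label{sec:weight}
For a rational $v$ with $v_\ell(v)=0$, put $\phi_\ell(v)=\frac12(1+K(\bar v,\ell)^2)$, which lies in $[\frac12,\frac52]$. For $k\in\mathcal K$ and any prime $p>y_3$, define
\[
G_p(k):=\prod_{\substack{y_1<\ell\le y_2\\ v_\ell(k)=1}}\phi_\ell(pk/\ell).
\]
The next two lemmas show that this weight is large where $a$ has most of its mass, and yet behaves like the constant $1$ against structured functions.

\begin{lemma}\label{lem:sparse}
We have $\sum_{p}\sum_{k\in\mathcal K}|a_p(k)|^2/G_p(k)\ll\Lambda^{1-1/500}$.
\end{lemma}

\begin{proof}
Write $pk=c/u$. Dividing $K(u,c)^2$ by $G_p(k)$ replaces the local factor $K^2$ by $2K^2/(1+K^2)$ at each prime of $c$ in $(y_1,y_2]$. By Lemma~\ref{lem:katz} and \eqref{eq:ST}, the new factor has mean at most $4/5$. Lemma~\ref{lem:shiu} and partial summation bound the sum by a constant times
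\[
\sum_uu^{-2}\Big(\log y_2+\Lambda\Big(\frac{\log y_1}{\log y_2}\Big)^{1/5}\Big)\ll\Lambda^{1-1/500}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:box}
Let $m$ be a product of at most $3\log\Lambda$ distinct primes in $(y_1,y_2]$. Choose $b_\ell\in\mathbb F_\ell^\times$ for each $\ell\mid m$, and put
\[
\Delta(n)=\prod_{\ell\mid m}\phi_\ell(b_\ell n)-1
\]
for $(n,m)=1$, and $\Delta(n)=0$ otherwise. Let $d\in\{2,3\}$ and $N_1,\dots,N_d\ge y_3$. Suppose that $F_i(n_1,\dots,n_d)$ is bounded by $1$ and does not depend on $n_i$. Then
\[
\sum_{N_i<n_i\le2N_i}\Delta(n_1\cdots n_d)\prod_{i=1}^dF_i(n_1,\dots,n_d)\ll\Lambda^3y_1^{-1/16}N_1\cdots N_d .
\]
\end{lemma}

\begin{proof}
We use the Gowers norms on the multiplicative group $(\Z/m\Z)^\times$; see \cite[Section 11.1]{TV}. For a real function these are defined by
\[
\|\Delta\|_{U^d}^{2^d}=\E_{v,h_1,\dots,h_d}\prod_{\omega\in\{0,1\}^d}\Delta(vh_1^{\omega_1}\cdots h_d^{\omega_d}).
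\]
Since $m\le y_2^{3\log\Lambda}\le y_3$, the range of $n_i$ is covered by $O(N_i/m)$ disjoint complete residue systems. The condition $N_i<n_i\le2N_i$ can be absorbed into one of the $F_j$ with $j\ne i$. On each product of residue systems, $d$ applications of the Cauchy--Schwarz inequality remove the $F_i$ and bound the sum by $m^d\|\Delta\|_{U^d}\le m^d\|\Delta\|_{U^3}$.

Now write
\[
\Delta(n)=\sum_{\ell\mid m}(\phi_\ell(b_\ell n)-1)\prod_{\ell'\mid m,\ \ell'<\ell}\phi_{\ell'}(b_{\ell'}n).
\]
The norm is multiplicative under the Chinese remainder theorem, and is at most the supremum norm. Hence $\|\Delta\|_{U^3}\ll\Lambda^3\max_\ell\|\phi_\ell-1\|_{U^3}$. For all but a proportion $O(1/\ell)$ of the triples $(h_1,h_2,h_3)$ modulo $\ell$, the eight elements $h_1^{\omega_1}h_2^{\omega_2}h_3^{\omega_3}$ have distinct squares. For these triples the average over $v$ is $O(\ell^{-1/2})$ by Lemma~\ref{lem:katz}, because $s^2-1$ has mean zero. Thus $\|\phi_\ell-1\|_{U^3}\ll\ell^{-1/16}$.
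\end{proof}

\subsection{Ratios containing a large prime}\label{sec:large}

\begin{lemma}\label{lem:large}
For $j\ge0$ we have $\E|W_j|\ll\Lambda^{1-1/1000}$.
\end{lemma}

\begin{proof}
We first dualize. Choose $\Psi_0$ with $|\Psi_0|\le1$ and $\E|W_j|=\E(W_j\overline{\Psi_0})$. Let $\Psi=\sum_{r\in\mathcal R_j}\widehat\Psi(r)X(r)$ be its projection to the frequencies in $\mathcal R_j$. To obtain $\Psi$, we multiply all the $X(\ell)$ with $\ell>y_3$ by $e^{i\alpha}$ and average against $e^{-ij\alpha}$. If $j=0$ we then subtract the conditional expectation with respect to the primes up to $y_3$. It follows that $|\Psi|\le2$. We have
\[
\E|W_j|=\sum_p\E\big(A_p\overline{\Psi A_p}\big)=\sum_p\sum_{k\in\mathcal K}a_p(k)\overline{b_p(k)},\qquad b_p(k):=\sum_r\widehat\Psi(r)a_p(k/r).
\]
The $b_p(k)$ are Fourier coefficients of $\Psi A_p$, so $\sum_{p,k}|b_p(k)|^2\le4V\ll\Lambda$.

Next we remove the large coefficients of $\Psi$. Put $\Theta=y_1^{1/100}$, and call $r$ \emph{heavy} if $|\widehat\Psi(r)|>\Theta\varpi(r)$. Then $\sum_{r\text{ heavy}}\varpi(r)^2\le4\Theta^{-2}$. Put $M(k)=\sum_{r\text{ heavy}}|\widehat\Psi(r)|\varpi(k/r)$. By \eqref{eq:height} and H\"older's inequality with exponents $2,4,4$,
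\[
\sum_{k\in\mathcal Q}\varpi(k)M(k)\ll\Lambda^2\sum_{r\text{ heavy}}|\widehat\Psi(r)|\,\tau(\hgt r)\,\varpi(r)\ll\Lambda^{O(1)}\Theta^{-1/2}.
\]
Let $\mathcal K'$ be the set of $k\in\mathcal K$ with $M(k)\le\Theta^{-1/4}\varpi(k)$. Let $b_p'(k)$ be $b_p(k)$ with the heavy $r$ omitted. By \eqref{eq:ap},
\[
\sum_p\sum_{k\notin\mathcal K'}|a_p(k)|^2+\sum_p\sum_{k\in\mathcal K'}|b_p(k)-b_p'(k)|^2\ll\Lambda^{O(1)}\Theta^{-1/4},
\]
which is smaller than any power of $1/\Lambda$. Therefore
\[
\E|W_j|=\sum_p\sum_{k\in\mathcal K'}a_p(k)\overline{b'_p(k)}+O(1),\qquad\sum_p\sum_{k\in\mathcal K'}|b_p'(k)|^2\ll\Lambda .
\]
We apply the Cauchy--Schwarz inequality with the weight $G_p(k)$. Lemma~\ref{lem:sparse} gives
\begin{equation}\label{eq:cs}
(\E|W_j|)^2\ll\Lambda^{1-1/500}(\Lambda+|\Sigma|),\qquad\Sigma:=\sum_p\sum_{k\in\mathcal K'}(G_p(k)-1)|b_p'(k)|^2 .
\end{equation}

It remains to show that $\Sigma\ll1$. Opening the square, we have
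\[
\Sigma=\sum_p\sum_{k\in\mathcal K'}\ \sum_{r_1,r_2\text{ not heavy}}(G_p(k)-1)\,\widehat\Psi(r_1)\overline{\widehat\Psi(r_2)}\,a_p(k/r_1)\overline{a_p(k/r_2)} .
\]
In a nonzero term, $r_i\in\mathcal R_j$ and $k/r_i\in\mathcal K$. As $j\ge0$, the numerator of $r_i$ contains a prime larger than $y_3$. Let $q_i$ be the largest one. Then $q_i$ has exponent $1$ in $k$ and exponent $0$ in $k/r_i$.

Suppose first that $q_1\ne q_2$. We can write
\[
k=q_1q_2s,\qquad k/r_1=q_2^{e_1}s_1,\qquad k/r_2=q_1^{e_2}s_2,
\]
where $e_1,e_2\in\{0,1\}$ and $s,s_1,s_2\in\mathcal Q$ involve neither $q_1$ nor $q_2$. Fix $s,s_1,s_2,e_1,e_2$. Then $G_p(k)-1=\Delta(pq_1q_2)$, with $\Delta$ as in Lemma~\ref{lem:box} and determined by $s$. The rest of the summand is a product of three factors.
\begin{enumerate}
\item The factor $\widehat\Psi(r_1)\overline{\widehat\Psi(r_2)}$, together with all the conditions on $k,r_1,r_2,q_1,q_2$, does not depend on $p$. It is bounded by $\Theta^2q_1^{e_2/2-1}q_2^{e_1/2-1}\varpi(s/s_1)\varpi(s/s_2)$.
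\item The factor $a_p(q_2^{e_1}s_1)$ does not depend on $q_1$. It is bounded by $\Lambda^2(pq_2^{e_1})^{-1/2}\varpi(s_1)$.
\item The factor $\overline{a_p(q_1^{e_2}s_2)}$ does not depend on $q_2$. It is bounded by $\Lambda^2(pq_1^{e_2})^{-1/2}\varpi(s_2)$.
\end{enumerate}
We set each factor equal to zero if one of its variables is not prime, or if one of its variables $q_i$ occurs in $s$, $s_1$ or $s_2$. The product of the three bounds is
\[
\frac{\Theta^2\Lambda^4}{pq_1q_2}\,\varpi(s_1)\varpi(s/s_1)\,\varpi(s_2)\varpi(s/s_2).
\]
Split $p,q_1,q_2$ into dyadic ranges and apply Lemma~\ref{lem:box} with $d=3$. Summing over $s,s_1,s_2$ by \eqref{eq:height}, we find that these terms contribute
\[
\ll\Lambda^{O(1)}\Theta^2y_1^{-1/16}\sum_{s\in\mathcal Q}(\varpi*\varpi)(s)^2\ll\Lambda^{O(1)}y_1^{1/50-1/16}\ll1 .
\]

If $q_1=q_2=q$, write $k=qs$ and $k/r_i=s_i$. For fixed $s,s_1,s_2$, the summand is $\Delta(pq)$ times a function of $q$ and a function of $p$. These are bounded by $\Theta^2q^{-1}\varpi(s/s_1)\varpi(s/s_2)$ and $\Lambda^4p^{-1}\varpi(s_1)\varpi(s_2)$ respectively. Lemma~\ref{lem:box} with $d=2$ gives the same estimate as before. Hence $\Sigma\ll1$, and \eqref{eq:cs} proves the lemma.
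\end{proof}

Proposition~\ref{prop:conc} follows from \eqref{eq:split} and Lemmas~\ref{lem:small} and~\ref{lem:large}. \qed

\section{The random model: proof of Theorem \ref{thm:random}}\label{sec:model}

We now deduce the central limit theorem for $Z$, together with a bound for one moment above the second. Let $X_0$ be a random variable on the unit circle, independent of $X$. It may be constant.

\begin{prop}\label{prop:model}
There are absolute constants $\eta_0>0$ and $B_0$ with the following property. For $x\to\infty$, let $a$ be a Kloosterman sequence of length $x$, supported on regular fractions, with $\liminf V/\Lambda>0$. Then
\[
Y:=(2/V)^{1/2}\re(X_0Z)
\]
converges in distribution to a standard real Gaussian, and $\|Y\|_{2+2\eta_0}\le B_0$ for large $x$.
\end{prop}

\begin{proof}
Reveal $X_0$ first, and then the $X(\ell)$ in increasing order. By \eqref{eq:Z}, $Y$ is the sum of the martingale differences $d_p=(2/V)^{1/2}\re(X_0X(p)A_p)$. Their conditional variances add up to $W/V$, which tends to $1$ in probability by Proposition~\ref{prop:conc}. By \eqref{eq:ap} and \eqref{eq:height},
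\begin{equation}\label{eq:fourth}
\E|A_p|^4\le\Lambda^8p^{-2}\sum_{r\in\mathcal Q}(\varpi*\varpi)(r)^2\ll\Lambda^{O(1)}p^{-2}.
\end{equation}
Since $p>y_3$, it follows that $\sum_p\E\,d_p^4\to0$. The martingale central limit theorem \cite[Corollary 3.1 and the remarks following it]{HH} gives the convergence.

By \eqref{eq:fourth} we also have $\|W-V\|_2\ll\Lambda^{O(1)}$. Interpolating with Proposition~\ref{prop:conc}, we find an absolute $\eta_0\in(0,1)$ such that $\|W-V\|_{1+\eta_0}=o(\Lambda)$. As $\sum_pd_p^2\le2W/V$, Burkholder's inequality \cite[Theorem 2.10]{HH} gives
\[
\|Y\|_{2+2\eta_0}\ll\|W/V\|_{1+\eta_0}^{1/2}=1+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Take $a(c)=K(1,c)/\sqrt c$ for integers $c\le x$. Then $V\asymp\Lambda$ by \eqref{eq:upper} and Lemma~\ref{lem:lower}. By Lemma~\ref{lem:regular} we may discard the irregular terms. Apply Proposition~\ref{prop:model} with each constant value of $X_0$, and use the Cram\'er--Wold theorem.
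\end{proof}

\section{Removing the randomness}\label{sec:transfer}

In this section we compare the model with the average over $t$. The usual method is to match moments, but we have no useful bound for the high moments of $Y$. We instead approximate the resolvent $(Y-z)^{-1}$ by a short polynomial, much as in the classical criteria for a moment problem to be determinate.

Let $X_0$ be uniform on the circle. We regard $X_0$ and the $X(\ell)$ with $\ell\le x$ as coordinates on a torus. Its characters are $\chi=X_0^kX(r)$ with $k\in\Z$ and $r\in\mathcal Q$. The \emph{length} of $\chi$ is $x^{|k|}\hgt(r)$, and the length of a trigonometric polynomial is the largest length of a character occurring in it. For $j\ge1$ put
\[
\mathcal P_j=\{\ell:x^{2^{-j}}<\ell\le x^{2^{1-j}}\},\qquad\Omega_j(\chi)=|k|\,\mathbf 1_{j=1}+\sum_{\ell\in\mathcal P_j}|v_\ell(r)| .
\]
The length of $\chi$ is at most $x^{\sum_j2^{1-j}\Omega_j(\chi)}$. For a function $F$ on the torus, $F(t)$ denotes its value at $X_0=e^{i\vartheta(t)}$ and $X(\ell)=\ell^{-2it}$.

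\begin{prop}\label{prop:transfer}
Fix $q\ge4$, $B\ge1$ and $0<\delta\le10^{-3}$. For $T\to\infty$ let $2\le x\le T^{2\delta}$, and let $Y$ be a real trigonometric polynomial of length at most $x^3$ with $\E Y^2=1$. Suppose that $Y$ converges in distribution to a standard Gaussian, and that
\begin{equation}\label{eq:hyp}
\|Y\|_{2q/(q-2)}\le B,\qquad\sum_\chi|\widehat Y(\chi)|^2\,\Omega_j(\chi)\le B\quad(j\ge1).
\end{equation}
Then $\av{Y(t)^2}\to1$ and $\limsup_{T\to\infty}\D(Y(t))\ll_{B,q}\delta^{1/(12q^2)}$.
\end{prop}

We need two lemmas.

\begin{lemma}\label{lem:equi}
If $F$ is a trigonometric polynomial of length at most $T^{1/10}$, then
\[
\av{F(t)}=\E F+O(T^{-1/2}\E|F|).
\]
\end{lemma}

\begin{proof}
There are $O(T^{1/5})$ characters of this length, and $|\widehat F(\chi)|\le\E|F|$. It suffices to show that $\av{\chi(t)}\ll T^{-9/10}$ for each nontrivial one. If $k=0$, this follows from $|\log r|\gg1/\hgt(r)$. If $k\ne0$, the phase of $\chi(t)$ has derivative $-2k\log(t/\pi)-2\log r$. This is monotone and $\gg\log T$ in absolute value, so the first derivative test applies.
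\end{proof}

Let $\mathcal T_{j,z}$ be the Fourier multiplier $\chi\mapsto z^{\Omega_j(\chi)}\chi$. The next lemma rests on its analytic continuation in $z$ to a lens. This technique goes back to Pisier \cite{Pi}; see also Eskenazis and Ivanisvili \cite{EI}.

\begin{lemma}\label{lem:lens}
Let $q\ge4$ and $0<\rho<1$. There is a Fourier multiplier $M_j$ with
\[
\|\mathcal T_{j,\rho}-M_j\|_{L^q\to L^q}\le1-\rho
\]
which annihilates every $\chi$ with $\Omega_j(\chi)>C_q(1-\rho)^{-q}$. The constant $C_q$ depends only on $q$.
\end{lemma}

\begin{proof}
For real $z\in(-1,1)$, the operator $\mathcal T_{j,z}$ is convolution with a product of Poisson kernels, so it is a contraction on $L^\infty$. For $|z|\le1$ it is a contraction on $L^2$. Put $z=\tanh\zeta$, so that $|z|\le1$ for $|\im\zeta|\le\pi/4$. Apply Stein's interpolation theorem \cite{St} between the lines $\im\zeta=0$ and $\im\zeta=h$, for each $0<|h|\le\pi/4$. It shows that $\mathcal T_{j,z}$ is a contraction on $L^q$ whenever $|\im\zeta|\le\pi/2q$.

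Thus, with $z(v)=\tanh(\frac2q\artanh v)$, the operators $\mathcal T_{j,z(v)}=\sum_{n\ge0}v^nM^{(n)}$ are contractions on $L^q$ for $|v|<1$. By Cauchy's formula each $M^{(n)}$ is a contraction too. Since $z(0)=0$, the multiplier $M^{(n)}$ annihilates $\chi$ when $\Omega_j(\chi)>n$. The solution $v\in(0,1)$ of $z(v)=\rho$ satisfies
\[
\frac{1-v}{1+v}=\Big(\frac{1-\rho}{1+\rho}\Big)^{q/2}.
\]
Take $M_j=\sum_{n<J}v^nM^{(n)}$. The error is at most $v^J/(1-v)$, which is at most $1-\rho$ for some $J\ll_q(1-\rho)^{-q}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Lemma~\ref{lem:equi} gives $\av{Y(t)^2}\to1$. Implied constants below depend only on $B$ and $q$. Put $\eta=C_1\delta^{1/(6q^2)}$, with $C_1$ large in terms of $q$. We may assume that $\eta<1/2$, since otherwise there is nothing to prove. Set
\[
\epsilon=\eta^{6q},\qquad\rho_j=1-\epsilon/j^2,\qquad\mathcal T=\prod_j\mathcal T_{j,\rho_j},
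\]
where $j$ runs over the finitely many indices with $x^{2^{1-j}}\ge2$. The operator $\mathcal T$ is convolution with a probability measure $\nu$. By \eqref{eq:hyp},
\[
\int\|Y(g\,\cdot)-Y\|_2^2\,d\nu(g)=2\sum_\chi|\widehat Y(\chi)|^2\Big(1-\prod_j\rho_j^{\Omega_j(\chi)}\Big)\le2B\sum_j\frac\epsilon{j^2}\ll\epsilon .
\]

Let $z=s+i\eta$ with $|s|\le1/\eta$, and put $R=(Y-z)^{-1}$. As a function of $Y$, this is bounded by $\eta^{-1}$ and has Lipschitz constant at most $\eta^{-2}$. Hence $\|\mathcal TR-R\|_2\ll\eta^{-2}\epsilon^{1/2}$. Interpolating with the supremum norm gives
\[
\|\mathcal TR-R\|_q\ll\eta^{-2}\epsilon^{1/q}=\eta^4 .
\]
Take $M_j$ from Lemma~\ref{lem:lens} with $\rho=\rho_j$, and put $P=(\prod_jM_j)R$. On $L^q$ we have
\[
\Big\|\mathcal T-\prod_jM_j\Big\|\le\prod_j\Big(1+\frac\epsilon{j^2}\Big)-1\ll\epsilon,
\]
so $\|P-R\|_q\ll\eta^4$. Since $\sum_j2^{1-j}j^{2q}$ converges, $P$ is a trigonometric polynomial of length $x^{O(\epsilon^{-q})}$.

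Consider
\[
F:=(Y-z)P-1=(Y-z)(P-R).
\]
By H\"older's inequality and \eqref{eq:hyp}, $\|F\|_2\ll\eta^3$. If $C_1$ is large enough, $P$ and $|F|^2$ are polynomials of length at most $T^{1/10}$. Lemma~\ref{lem:equi} then gives $\av{|F(t)|^2}\ll\eta^6$. As $|P-R|\le|F|/\eta$ at every point, we have $\av{|P(t)-R(t)|}\ll\eta^2$. Applying Lemma~\ref{lem:equi} to $P$ as well, we conclude that for large $T$
\begin{equation}\label{eq:stieltjes}
\av{(Y(t)-s-i\eta)^{-1}}=\E\,(Y-s-i\eta)^{-1}+O(\eta^2)\qquad(|s|\le1/\eta).
\end{equation}

Let $\mathcal C$ be an independent standard Cauchy variable, and let $t$ be uniform in $[T,2T]$. The imaginary parts of the two averages in \eqref{eq:stieltjes} are $\pi$ times the densities of $Y(t)+\eta\mathcal C$ and $Y+\eta\mathcal C$ at $s$. These two laws therefore agree to within $O(\eta)$ on every subinterval of $[-1/\eta,1/\eta]$. The second gives mass $O(\eta)$ to the complement, and hence so does the first. Their distribution functions thus differ by $O(\eta)$. Since $\mathbb P(|\eta\mathcal C|>\eta^{1/2})\ll\eta^{1/2}$, we get for all real $s$
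\[
\mathbb P(Y\le s-2\eta^{1/2})-O(\eta^{1/2})\le\av{\mathbf 1_{Y(t)\le s}}\le\mathbb P(Y\le s+2\eta^{1/2})+O(\eta^{1/2}).
\]
Both ends equal $\Phi(s)+O(\eta^{1/2})+o(1)$, uniformly in $s$.
\end{proof}

\section{Proofs of Theorems \ref{thm:clt} and \ref{thm:delta}}\label{sec:proofs}

Both theorems follow from one statement about the sum $H$ of Section~\ref{sec:poisson}.

\begin{prop}\label{prop:main}
Assume \eqref{eq:w}, and suppose that $\lambda\le\delta\log T$ for a fixed $\delta\le10^{-3}$. Then $\av{t^{-1}(\re H)^2}\asymp\lambda I$ for large $T$, and
\[
\limsup_{T\to\infty}\D(t^{-1/2}\re H)\ll\delta^\kappa .
\]
The exponent $\kappa>0$ and the implied constants are absolute.
\end{prop}

\begin{proof}
Let $a$ be given by \eqref{eq:a}, and put $x=e^{2\lambda}\le T^{2\delta}$. On the support of $a$ we have $c\le\pi\lambda e^\lambda\le x$, and the argument of $w$ lies in $[-1,1]$. So $a$ is a multiple of a Kloosterman sequence of length $x$ by a constant depending only on $A$.

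Let $c_j$ be the part of $c$ composed of primes in $\mathcal P_j$. Since $\sum_{\ell\in\mathcal P_j}1/\ell\ll1$, Lemma~\ref{lem:shiu} gives $\sum_{c\le z}\tau(c_j)K(u,c)^2\ll z$, uniformly in $j$ and $u$. On a dyadic range of $c$, the value of $w$ in \eqref{eq:a} varies by $O_A(1/\lambda)$. Hence
\[
\sum_c|a(c/u)|^2\tau(c_j)\ll u^{-2}\big(\lambda I+O_A(\log3u)\big).
\]
In the same way Lemma~\ref{lem:lower} gives $\sum_c|a(c)|^2\gg\lambda I-O_A(1)$. For large $T$ it follows that
\begin{equation}\label{eq:V}
\sum_\xi|a(\xi)|^2\asymp\lambda I,\qquad\sum_{c/u}|a(c/u)|^2\big(1+\log_2u+\tau(c_j)\big)\ll\lambda I,
\end{equation}
with absolute constants.

Now discard the irregular fractions. By Lemma~\ref{lem:regular} they carry mass $o(\lambda)$, so \eqref{eq:V} remains true. Define $V$ and $Y$ from the remaining terms as in Proposition~\ref{prop:model}, with $X_0$ uniform. Proposition~\ref{prop:dual} and Lemma~\ref{lem:equi} show that
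\[
\av{\big|t^{-1/2}\re H(t)-(V/2\pi)^{1/2}Y(t)\big|^2}=o(V).
\]
The polynomial $Y$ has length at most $x^3$, and $\E Y^2=1$. By Proposition~\ref{prop:model} it is asymptotically Gaussian, and it satisfies the first condition in \eqref{eq:hyp} with $q=2+2/\eta_0$. The second condition follows from \eqref{eq:V}, because $\Omega_j(X_0X(c/u))\le1+\log_2u+\tau(c_j)$. In both conditions $B$ is absolute. Proposition~\ref{prop:transfer} and \eqref{eq:stable} complete the proof, with $\kappa=1/(12q^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Let $r$ be the order of the zero of $\hf$ at $1$. Put $\lambda=\pi L-\log T$ and
\[
w(s)=\Big(\frac{\pi L}\lambda\Big)^r\,\hf\Big(1-\frac{\lambda(1-s)}{\pi L}\Big).
\]
We have $\hf^{(j)}(1-v)\ll v^{r-j}$ for $v\ge0$ and $j\le2$, and $|\hf(1-v)|\gg v^r$ for small $v>0$. Thus \eqref{eq:w} holds for some $A$ depending only on $f$. By \eqref{eq:E},
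\begin{equation}\label{eq:EH}
E_f(t,L)=\frac{2\sqrt6}{\pi\sqrt L}\Big(\frac\lambda{\pi L}\Big)^r\,t^{-1/2}\re H(t)+O(T^{-1/3}).
\end{equation}
The error is negligible, since the factor in front of $t^{-1/2}\re H$ is at least a fixed power of $1/\log T$. Proposition~\ref{prop:main} gives \eqref{eq:var}. It applies with every fixed $0<\delta\le10^{-3}$, so \eqref{eq:stable} gives $\D(E_f)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
Here $\lambda=\delta\log T$. For $E_f$ take $w(s)=\hf((1+\delta s)/(1+\delta))$. This function does not depend on $T$, and $I>0$ because $1\in\operatorname{supp}\hf$. So \eqref{eq:w} holds, and \eqref{eq:EH} holds with $r=0$.

For $S_f$ take
\[
w(s)=\frac{i\,\psi(8(1+\delta s))}{1+\delta s}\,\hf\Big(\frac{1+\delta s}{1+\delta}\Big),
\]
with $\psi$ as in Section~\ref{sec:poisson}. The cutoff affects only the terms with $\varepsilon_n\le T^{1/4}$, so \eqref{eq:S} gives
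\[
S_f(t,L)=\frac{\re H(t)}{\pi\log T}+O(T^{1/3}).
\]
In both cases the claims follow from Proposition~\ref{prop:main} and \eqref{eq:stable}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weyl}]
Fix a test function with $\hf$ smooth, and fix $\delta$ with $C\delta^\kappa<1/10$. By Theorem~\ref{thm:delta}, $|S_f(t,L)|\gg\sqrt{T/\log T}$ on a positive proportion of $[T,2T]$. On the other hand, $S(v)\ll1+|v|$ by \cite[Chapter 11]{He}, and $f$ decays rapidly. Hence
\[
\int_T^{2T}|S_f(t,L)|\,dt\le\|f\|_1\int_{T-T^{1/4}}^{2T+T^{1/4}}|S(v)|\,dv+O(1)=\|f\|_1\,T\av{|S|}+O(T^{5/4}).
\]
The left side is $\gg T^{3/2}(\log T)^{-1/2}$, and the corollary follows.
\end{proof}

\end{document}
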